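\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A New Bound on the Sign-Imbalance of Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the sign-imbalance of a finite poset can be. The sign-imbalance $\si(P)$ is the difference between the numbers of even and odd linear extensions of $P$, so it is trivially at most the total number $e(P)$ of linear extensions. We prove that $\si(P)\le e(P)^{2/3}$ for every finite poset. The proof interpolates between two weighted counts of domino tableaux, one bounded by a recurrence and the other by an injection. We also prove a mean square inequality for domino tableaux, and use it to show that the optimal exponent is asymptotically $1/2$ for posets whose height is small compared with their size. Whether $1/2$ is admissible for all posets is left open.
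\end{abstract}

\maketitle

\section{Introduction and Notation}\label{intro}

A linear extension of a finite poset $P$ is a word that lists each element of $P$ once, with $x$ to the left of $y$ whenever $x<y$. We write $e(P)$ for the number of linear extensions, and we set $e(\emptyset)=1$. Once the elements of $P$ are numbered $1,2,\dots,n$, a linear extension $w$ is a permutation and has a sign. The sign-imbalance
\[
\si(P):=\Bigl|\sum_{w}\sgn(w)\Bigr|,
\]
where $w$ runs over the linear extensions, does not depend on the numbering.

The height of $P$ is the largest number of elements in a chain. A filter is a subset that is closed upwards, and subsets always carry the induced order. We write $\min Q$ for the set of minimal elements of $Q$, and $Q-x$ for $Q\setminus\{x\}$. For $x\in\min Q$ we put
\[
Z(Q,x):=\{y\in Q:\ x\text{ is the one and only element of }Q\text{ below }y\}.
\]
Thus $\min(Q-x)$ is the disjoint union of $(\min Q)-x$ and $Z(Q,x)$.

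If $n=2m$, a domino tableau of $P$ is a linear extension $x_1y_1x_2y_2\dots x_my_m$ in which $x_i<y_i$ for every $i$. Let $d(P)$ be the number of domino tableaux.

Ruskey \cite{Ruskey} studied the sign-imbalance as the obstruction to listing all linear extensions by transpositions. White \cite{White} computed it for products of two chains. Stanley \cite{Stanley} developed a general theory, and his conjecture on partition shapes was proved by Lam \cite{Lam} and by Sj\"ostrand \cite{Sjostrand}. Much of this work rests on the following fact. To prove it, interchange the first pair $x_i,y_i$ of incomparable letters.

\begin{theorem}[see \cite{White,Stanley}]\label{domino}
If $|P|$ is even, then the sum of the signs of all linear extensions of $P$ equals the sum of the signs of its domino tableaux. In particular, $\si(P)\le d(P)$.
\end{theorem}

For example, let $P$ be given by $1<2<3<6$ and $1<4<5<6$. Table~\ref{table1} shows that $e(P)=6$ and $\si(P)=d(P)=2$.

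\begin{table}[htb]
\caption{Linear extensions of the poset $1<2<3<6$, $1<4<5<6$}\label{table1}
\begin{tabular}{rl}
even : & $123456,\ 124536,\ 142356,\ 145236$\\[.5ex]
odd : & $124356,\ 142536$\\[.5ex]
domino tableaux : & $124536,\ 142356$
\end{tabular}
\end{table}

Eremenko and Gabrielov \cite{EG}, and later Soprunova and Sottile \cite{SS}, showed that for suitable posets $\si(P)$ is a lower bound for the number of real solutions of polynomial systems with $e(P)$ complex solutions. It is therefore natural to ask how large $\si(P)$ can be in terms of $e(P)$. For Young diagrams, an answer follows from Theorem~\ref{domino} and a case of the inequality of Fomin and Lulov \cite{FL}.

\begin{theorem}[Fomin, Lulov 1995]\label{FLthm}
If $P$ is the poset of cells of a Young diagram with $2m$ cells, then
\[
d(P)\le \frac{2^m\,m!}{\sqrt{(2m)!}}\;e(P)^{1/2}.
\]
\end{theorem}

The first factor has order $m^{1/4}$. The proof depends on hook formulas, and the statement does not extend to general posets. Indeed, call the product of two $2$-element chains a diamond, and stack $k$ diamonds one above another. The resulting poset has $d(P)=e(P)=2^k$. We know of no published bound $\si(P)\le e(P)^{\theta}$ with $\theta<1$ that holds for all posets. Recent work on linear extensions and their signs can be found in the survey \cite{CP} by Chan and Pak and in the article \cite{Soukup} by Soukup.

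Our main result needs no hypothesis on the poset.

\begin{theorem}\label{main}
For every finite poset $P$,
\[
\si(P)\le e(P)^{2/3}.
\]
\end{theorem}

In other words, the probability that a uniformly random linear extension is even differs from $1/2$ by at most $\frac12e(P)^{-1/3}$.

No exponent below $1/2$ is possible. The disjoint union of $m$ two-element chains has $m!$ domino tableaux, all of the same sign, and $(2m)!/2^m$ linear extensions. For these posets $\log\si(P)/\log e(P)\to1/2$ as $m\to\infty$. We do not close the gap between $1/2$ and $2/3$ for all posets. We do close it asymptotically for posets of height $o(n)$, a class that contains the example just given.

\begin{theorem}\label{height}
Let $P$ have $n$ elements and height $h$, where $n>3h$. Then
\[
\si(P)\le e(P)^{\frac12+\varepsilon},\qquad\text{where}\quad \varepsilon=\frac1{2\log_2(n/3h)}.
\]
\end{theorem}

We obtain Theorem~\ref{main} from a weighted statement, Theorem~\ref{refined}. The tableaux and recurrences that it involves are introduced in Section~\ref{recs}, and Section~\ref{proofsec} contains its proof. In Section~\ref{bounds} we deduce Theorem~\ref{main}, establish the mean square inequality, and prove Theorem~\ref{height}. Section~\ref{further} shows where the method stops and ends with a conjecture.

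\section{Reduced Tableaux and Recurrences}\label{recs}

Adjoining a greatest element to a poset changes neither $e$ nor $\si$. So in this section and the next we assume that $|P|=2m$ with $m\ge1$. For a linear extension $x_1y_1\dots x_my_m$ we define the filters
\[
Q_i:=\{x_i,y_i,\dots,x_m,y_m\},\qquad R_i:=Q_i-x_i .
\]
Note that $Q_{i+1}=R_i-y_i$, and that $x_i<y_i$ holds exactly when $y_i\in Z(Q_i,x_i)$. We now restrict the letters in even positions a little further.

\begin{definition}\label{reduced}
A linear extension $T=x_1y_1\dots x_my_m$ is a reduced tableau if $y_i\in X_i$ for all $i$, where
\begin{enumerate}[\itshape i.]
\item $X_1=Z(Q_1,x_1)$,
\item $X_{i+1}=Z(Q_{i+1},x_{i+1})$ if $x_{i+1}\notin X_i$, and
\item $X_{i+1}=Z(R_i,x_{i+1})$ if $x_{i+1}\in X_i$.
\end{enumerate}
Its weight is $K(T):=|X_1|\,|X_2|\cdots|X_m|$. For real $s$ we put
\[
F_s(P):=\sum_T K(T)^s,
\]
where the sum is over all reduced tableaux of $P$.
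\end{definition}

In case \textit{iii}, the set $X_{i+1}$ consists of those elements of $Z(Q_{i+1},x_{i+1})$ that are not above $y_i$. Hence, for every linear extension and every $i$,
\begin{equation}\label{inclusion}
X_i\subseteq Z(Q_i,x_i)\subseteq\min R_i .
\end{equation}
This shows inductively that case \textit{iii} makes sense, and that every reduced tableau is a domino tableau. The set $X_i$ depends only on the letters up to and including $x_i$.

The three estimates below are the core of the paper.

\begin{theorem}\label{refined}
For every poset $P$ with $2m$ elements,
\begin{align}
\label{est1}\si(P)&\le F_0(P),\\
\label{est2}F_{-1/2}(P)&\le e(P)^{1/2},\\
\label{est3}F_1(P)&\le e(P).
\end{align}
\end{theorem}

To prove \eqref{est2} we remove letters from the left, so we need the same sums for tails of tableaux. Let $R$ be a poset of odd size and let $X\subseteq\min R$. Consider the linear extensions $y_1x_2y_2\dots x_ky_k$ of $R$ with $y_i\in X_i$ for all $i$, where now $R_1=R$, $X_1=X$, and the later sets are given by rules \textit{ii} and \textit{iii}. Let $G_s(R,X)$ be the sum of $(|X_1|\cdots|X_k|)^s$ over these words. Clearly
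\begin{equation}\label{initial}
G_s(R,\emptyset)=0,\qquad G_s(\{y\},\{y\})=1 .
\end{equation}

\begin{lemma}\label{recurrence}
We have
\begin{equation}\label{rec1}
F_s(P)=\sum_{x\in\min P}G_s\bigl(P-x,Z(P,x)\bigr).
\end{equation}
If $|R|\ge3$ and $X\neq\emptyset$, then
\begin{equation}\label{rec2}
G_s(R,X)=|X|^s\sum_{y\in X}\ \sum_{x\in\min(R-y)}G_s\bigl(R-y-x,X^{y,x}\bigr),
\end{equation}
where $X^{y,x}=Z(R,x)$ if $x\in X$, and $X^{y,x}=Z(R-y,x)$ otherwise. In both cases $X^{y,x}\subseteq Z(R-y,x)$.
\end{lemma}

We compare these recurrences with the following inequality for $e^{1/2}$.

\begin{lemma}\label{super}
For every non-empty finite poset $Q$,
\[
\sum_{x\in\min Q}\Bigl(\sum_{y\in Z(Q,x)}e(Q-x-y)\Bigr)^{1/2}\le e(Q)^{1/2}.
\]
\end{lemma}

The proof of Lemma~\ref{super} uses the correlation inequality of Fishburn \cite{Fishburn}; see also \cite{CP}. It is often stated for lower ideals, and reversing the order gives the form below.

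\begin{theorem}[Fishburn 1984]\label{fishburn}
If $A$ and $B$ are filters of a finite poset, then
\[
\frac{e(A\cup B)\,e(A\cap B)}{e(A)\,e(B)}\ \ge\ \frac{|A\cup B|!\;|A\cap B|!}{|A|!\;|B|!}\ \ge\ 1 .
\]
\end{theorem}

\section{Proof of Theorem~\ref{refined}}\label{proofsec}

We prove the two lemmas first, and then take the three estimates in order.

\begin{proof}[Proof of Lemma~\ref{recurrence}]
For \eqref{rec1}, sort the reduced tableaux by their first letter. For \eqref{rec2}, sort the words counted by $G_s(R,X)$ by their first two letters $y_1=y$ and $x_2=x$. Rules \textit{ii} and \textit{iii} give $X_2=X^{y,x}$, and the rest of the word is an arbitrary word counted by $G_s(R-y-x,X^{y,x})$. Finally, if $x\in X$, then $Z(R,x)\subseteq Z(R-y,x)$, because the minimal element $y$ does not belong to $Z(R,x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{super}]
Put $B=Q\setminus\min Q$. If $B$ is empty, then the left-hand side is $0$. Otherwise, the sets $Z(Q,x)$ are pairwise disjoint subsets of $\min B$.

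Let $y\in Z(Q,x)$. Then $A=Q-x-y$ and $B$ are filters of $Q$, with $A\cup B=Q-x$ and $A\cap B=B-y$. Theorem~\ref{fishburn} gives
\[
\frac{e(Q-x-y)}{e(Q-x)}\le\frac{e(B-y)}{e(B)} .
\]
Write $\rho_x=\sum_{y\in Z(Q,x)}e(Q-x-y)/e(Q-x)$. Summing over $x$ and $y$, we get
\[
\sum_{x\in\min Q}\rho_x\le\sum_{y\in\min B}\frac{e(B-y)}{e(B)}=1 .
\]
Since $\sum_{x\in\min Q}e(Q-x)=e(Q)$, the Cauchy--Schwarz inequality yields
\[
\sum_{x\in\min Q}\bigl(\rho_x\,e(Q-x)\bigr)^{1/2}\le e(Q)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{est1}]
Let $\E_j$ be the set of linear extensions with $y_i\in X_i$ for all $i\le j$. Then $\E_0$ consists of all linear extensions and $\E_m$ of the reduced tableaux. It suffices to give a sign-reversing involution on $\E_{j-1}\setminus\E_j$ for each $j\ge1$. This set contains words of two kinds.

In a word of the first kind, $x_j$ and $y_j$ are incomparable. Interchange them. The new word is in $\E_{j-1}$, and by \eqref{inclusion} it is not in $\E_j$. So it is again of the first kind.

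In a word of the second kind, $y_j\in Z(Q_j,x_j)\setminus X_j$. For a word in $\E_{j-1}$ this happens exactly when $j\ge2$, both $y_{j-1}$ and $x_j$ belong to $X_{j-1}$, and both are below $y_j$. The adjacent letters $y_{j-1}$ and $x_j$ are then minimal in $R_{j-1}$, so they may be interchanged. This leaves $X_1,\dots,X_{j-1}$ unchanged. The conditions just listed are symmetric in the two letters, so the new word lies in $\E_{j-1}$ and is again of the second kind.

Each interchange reverses the sign and is its own inverse.
\end{proof}

\begin{proof}[Proof of \eqref{est2}]
We show by induction on $|R|$ that
\begin{equation}\label{induct}
G_{-1/2}(R,X)\le\Bigl(\sum_{y\in X}e(R-y)\Bigr)^{1/2}.
\end{equation}
By \eqref{initial} we may assume that $|R|\ge3$ and $X\ne\emptyset$. Fix $y\in X$ and put $Q=R-y$. The induction hypothesis, the inclusion $X^{y,x}\subseteq Z(Q,x)$, and Lemma~\ref{super} give
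\[
\sum_{x\in\min Q}G_{-1/2}(Q-x,X^{y,x})\le\sum_{x\in\min Q}\Bigl(\sum_{z\in Z(Q,x)}e(Q-x-z)\Bigr)^{1/2}\le e(Q)^{1/2}.
\]
Substituting this in \eqref{rec2} and applying the Cauchy--Schwarz inequality, we obtain
\[
G_{-1/2}(R,X)\le|X|^{-1/2}\sum_{y\in X}e(R-y)^{1/2}\le\Bigl(\sum_{y\in X}e(R-y)\Bigr)^{1/2}.
\]
This proves \eqref{induct}. Now \eqref{est2} follows from \eqref{rec1}, \eqref{induct}, and Lemma~\ref{super} with $Q=P$.
\end{proof}

\begin{proof}[Proof of \eqref{est3}]
The number $F_1(P)$ counts the pairs $(T,u)$, where $T=x_1y_1\dots x_my_m$ is a reduced tableau and $u=(u_1,\dots,u_m)\in X_1\times\dots\times X_m$. We map these pairs injectively to linear extensions of $P$.

\smallskip
\noindent\textit{The map.} Say that an index $i$ has
\begin{itemize}
\item type A if $u_i=y_i$,
\item type B if $i<m$ and $u_i=x_{i+1}$,
\item type C otherwise.
\end{itemize}
The index $m$ has type A, since $R_m=\{y_m\}$. The index $0$ is given no type.

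Suppose that $i$ has type C. Then $u_i$ is minimal in $Q_{i+1}$, and hence in every later $Q_l$ that contains it. By \eqref{inclusion} it belongs to no $X_l$ with $l>i$. So it differs from $y_l$ and from $u_l$ for all $l>i$. It follows that $u_i=x_l$ for some $l\ge i+2$, and we call this letter $x_l$ promoted. It also follows that different indices promote different letters, and that $l-1$ does not have type B when $x_l$ is promoted.

Put $f_i=x_{i+1}$ if $i$ has type B, and $f_i=y_i$ otherwise. In all cases $f_i\in X_i$. Let $W_i$ be the word made of the following letters, in this order:
\begin{enumerate}[(1)]
\item $x_i$, unless $x_i$ is promoted or $i-1$ has type B;
\item $f_i$;
\item $y_{i-1}$, if $i-1$ has type B;
\item $u_i$, if $i$ has type C.
\end{enumerate}
We send $(T,u)$ to $W=W_1W_2\dots W_m$. An example is given in Table~\ref{table2}.

\smallskip
\noindent\textit{$W$ is a linear extension.} The letter $x_i$ occurs exactly once: as item (1) of $W_i$, as item (2) of $W_{i-1}$, or as item (4) of an earlier word. The letter $y_i$ also occurs exactly once: as item (2) of $W_i$ or as item (3) of $W_{i+1}$.

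When $W_i$ begins, all of $P\setminus Q_i$ has been written, with the one exception of $y_{i-1}$ when $i-1$ has type B. We check that each item of $W_i$ comes after all elements below it.

Item (1) is minimal in $Q_i$, and it is present only when there is no exception. Once we have passed item (1), the letter $x_i$ has been written in every case. By \eqref{inclusion}, the elements below $f_i$ lie in $(P\setminus Q_i)\cup\{x_i\}$. If $i-1$ has type B, then $x_i\in X_{i-1}$, and rule \textit{iii} shows that $y_{i-1}$ is not below $f_i$. So item (2) is correctly placed. The elements below $y_{i-1}$ lie in $P\setminus Q_i$, so item (3) is correctly placed. At this point all of $(P\setminus Q_i)\cup\{x_i\}$ has been written, and this set contains every element below $u_i\in X_i$. So item (4) is correctly placed as well.

\smallskip
\noindent\textit{$W$ determines $(T,u)$.} We read $W$ from the left. At stage $i$ we know
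\[
x_1,y_1,\dots,x_{i-1},y_{i-1},x_i,\qquad u_1,\dots,u_{i-1},\qquad f_i,
\]
and the place in $W$ where items (1)--(3) of $W_i$ end. In particular we know $R_i$. Stage $1$ is reached by reading the first two letters, which are $x_1$ and $f_1$. At stage $m$ we are done, because $y_m=u_m=f_m$.

Let $i<m$. Let $c$ be the next unread letter, and let $c'$ be the letter after it, if there is one. There are four possibilities.
\begin{enumerate}[(a)]
\item $i$ has type A and $x_{i+1}$ is promoted. Then $c=f_{i+1}$, which is not minimal in $R_i-f_i=Q_{i+1}$.
\item $i$ has type A and $x_{i+1}$ is not promoted. Then $c=x_{i+1}$ and $c'=f_{i+1}$. So $c$ is minimal in $R_i-f_i$, and $c<c'$.
\item $i$ has type B. Then $c=f_{i+1}\in Z(R_i,f_i)$ and $c'=y_i$. So $c$ is minimal in $R_i-f_i$ but not in $R_i$. Also $c\not<c'$, because $c'$ is minimal in $R_i$.
\item $i$ has type C. Then $c=u_i$ is minimal in $R_i$, and $c'$ is $x_{i+1}$ or $f_{i+1}$. No element of $Q_{i+1}-x_{i+1}$ is below either of these, so $c\not<c'$.
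\end{enumerate}
These cases can be told apart from the known data. Only in (a) does $c$ fail to be minimal in $R_i-f_i$. Of the other three, only (b) has $c<c'$. Cases (c) and (d) differ in whether $c$ is minimal in $R_i$.

In case (c) we have $x_{i+1}=u_i=f_i$, $f_{i+1}=c$ and $y_i=c'$. Items (1)--(3) of $W_{i+1}$ end with $c'$, so we have reached stage $i+1$.

In the other cases $y_i=f_i$, while $u_i=f_i$ in (a) and (b), and $u_i=c$ in (d). We therefore know $Q_{i+1}$ and the first letter $g$ of $W_{i+1}$. If $g$ is minimal in $Q_{i+1}$, then $x_{i+1}=g$ and $f_{i+1}$ is the next letter. If it is not, then $f_{i+1}=g$, and $x_{i+1}$ is the only element of $Q_{i+1}$ below $g$. Item (3) of $W_{i+1}$ is absent, so we have again reached stage $i+1$.

Hence the map is injective. This proves \eqref{est3} and completes the proof of Theorem~\ref{refined}.
\end{proof}

The poset in Table~\ref{table2} has two reduced tableaux, each with $X_1=\{2,5\}$ and $|X_2|=|X_3|=1$. Their images are all four of its linear extensions, so \eqref{est3} can be an equality.

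\begin{table}[htb]
\caption{The injection for the poset $1<2<3<4<6$, $1<5<6$}\label{table2}
\begin{tabular}{cccl}
$T$ & $u_1$ & type of index $1$ & $W_1\,|\,W_2\,|\,W_3$\\[.5ex]
$123456$ & $2$ & A & $12\,|\,34\,|\,56$\\
$123456$ & $5$ & C & $125\,|\,34\,|\,6$\\
$152346$ & $5$ & A & $15\,|\,23\,|\,46$\\
$152346$ & $2$ & B & $12\,|\,35\,|\,46$
\end{tabular}
\end{table}

\section{Bounds on the Sign-Imbalance}\label{bounds}

The weight $K(T)$ enters \eqref{est2} and \eqref{est3} with exponents of opposite signs, so it can be removed by interpolation.

\begin{proof}[Proof of Theorem~\ref{main}]
The empty poset is trivial, and otherwise we may assume that $|P|=2m$ with $m\ge1$. By H\"older's inequality and Theorem~\ref{refined},
\begin{align*}
\si(P)\le F_0(P)&=\sum_T\bigl(K(T)^{-1/2}\bigr)^{2/3}K(T)^{1/3}\\
&\le F_{-1/2}(P)^{2/3}\,F_1(P)^{1/3}\le e(P)^{2/3}.\qedhere
\end{align*}
\end{proof}

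Lemma~\ref{super} also controls the set of all domino tableaux. The tiling of a domino tableau $x_1y_1\dots x_my_m$ is the partition of $P$ into the pairs $\{x_i,y_i\}$. For a partition $M$ of $P$ into pairs, let $d_M(P)$ be the number of domino tableaux with tiling $M$. Let $t(P)$ be the number of $M$ with $d_M(P)>0$.

\begin{theorem}\label{meansquare}
For every poset $P$ of even size,
\[
\sum_M d_M(P)^2\le e(P).
\]
Consequently, $\si(P)^2\le d(P)^2\le t(P)\,e(P)$.
\end{theorem}

\begin{proof}
Let $v_P$ be the vector with coordinates $d_M(P)$, and let $\|\cdot\|$ be the Euclidean norm. We prove $\|v_P\|^2\le e(P)$ by induction. Both sides are $1$ for the empty poset.

Sorting the domino tableaux by their first two letters gives
\[
v_P=\sum_{x\in\min P}\ \sum_{y\in Z(P,x)}v^{x,y},
\]
where $v^{x,y}$ is obtained from $v_{P-x-y}$ by adjoining the pair $\{x,y\}$ to each index. For fixed $x$, the vectors $v^{x,y}$ have disjoint supports, since a tiling pairs $x$ with only one element. The triangle inequality, the induction hypothesis and Lemma~\ref{super} now give
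\[
\|v_P\|\le\sum_{x\in\min P}\Bigl(\sum_{y\in Z(P,x)}\|v_{P-x-y}\|^2\Bigr)^{1/2}\le e(P)^{1/2}.
\]
The last assertion follows from Theorem~\ref{domino} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{height}]
We first show that the tiling of a domino tableau $T=x_1y_1\dots x_my_m$ is determined by the set $\{x_1,\dots,x_m\}$. Let $T'$ be a domino tableau with the same set of letters in odd positions. In $T'$ each $y_i$ is paired with some $x_j<y_i$, and $j\le i$ because $T$ is a linear extension. Taking $i=1,2,\dots,m$ in turn forces $j=i$.

A poset with $2m$ elements therefore has at most $\binom{2m}{m}\le2^{2m-1}$ tilings. We apply Theorem~\ref{meansquare} to $P$, after adjoining a greatest element if $n$ is odd, and get
\begin{equation}\label{twon}
\si(P)\le2^{n/2}\,e(P)^{1/2}.
\end{equation}

Repeated removal of all minimal elements divides $P$ into $h$ antichains, of sizes $n_1,\dots,n_h$. Listing these antichains one after another, each in any order, produces a linear extension. By $k!\ge(k/3)^k$ and the convexity of $x\log x$,
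\[
e(P)\ge n_1!\cdots n_h!\ge(n/3h)^n .
\]
Thus $2^{n/2}\le e(P)^{\varepsilon}$, and the theorem follows from \eqref{twon}.
\end{proof}

\section{Further Observations}\label{further}

Theorem~\ref{meansquare} gives the exponent $1/2$ exactly when applied to a poset with $t(P)\le1$. A tiling is a perfect matching of the Hasse diagram, and two different perfect matchings produce an even cycle. So $\si(P)\le e(P)^{1/2}$ for every poset of even size whose Hasse diagram has no even cycle.

Both $\si$ and $e$ are multiplicative when one poset is stacked above another. Applying a bound $\si(P)\le C\,e(P)^{\theta}$ to a stack of many copies of $P$, we see that if it holds for all posets with some constant $C$, then it holds with $C=1$. So there is a least admissible exponent, and we have shown that it lies in $[1/2,\,2/3]$.

The value $1/2$ cannot be reached by counting reduced tableaux without their signs. Let $P_r$ be the disjoint union of a stack of two diamonds and a chain with $2r$ elements. Then $e(P_r)=4\binom{2r+8}{8}$. Consider the domino tableaux in which the two dominoes of each diamond are separated by at least one domino of the chain. Rule \textit{iii} never applies to them, so they are reduced, and there are $4\binom{r+2}{4}$ of them. Hence
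\[
\liminf_{r\to\infty}\frac{F_0(P_r)^2}{e(P_r)}\ge\frac{4}{2^8}\binom84=\frac{35}{32}>1 .
\]
Here $\si(P_r)=0$, since interchanging the two middle elements of a diamond reverses every sign. Further cancellation is therefore needed for the following statement, which we have not proved.

\begin{conjecture}
For every finite poset $P$, we have $\si(P)^2\le e(P)$.
\end{conjecture}

\end{document}
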